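\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Moving an Aharonov--Bohm pole with Taylor's formula]
{Moving an Aharonov--Bohm pole with Taylor's formula:
a short proof of the Abatangelo--Felli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abatangelo and Felli determined the leading term in the variation of a
simple eigenvalue of an Aharonov--Bohm operator with half-integer
circulation as the pole moves. We give a short, self-contained proof.
It uses one explicit test function, a Taylor polynomial of the
unperturbed eigenfunction, together with the spectral theorem and
Green's formula. The order, the angular dependence and the constant all
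come from one integral over a circle. The argument also applies to every
non-integer circulation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\Omega\subset\R^2=\C$ be a bounded domain containing $0$. For
$a\in\Omega$, let $\theta_a=\arg(z-a)$ and $A_a=\frac12\nabla\theta_a$.
Let $H_a$ be the Dirichlet Aharonov--Bohm operator, that is, the
Friedrichs extension of $(i\nabla+A_a)^2$ from
$C_c^\infty(\Omega\setminus\{a\})$. Its eigenvalues are
$\lambda_1^a\le\lambda_2^a\le\cdots$.

Fix $n_0$ such that $\lambda_0:=\lambda^0_{n_0}$ is simple, and put
$\lambda_a:=\lambda^a_{n_0}$. Let $\varphi_0$ be an $L^2$-normalized
eigenfunction for $\lambda_0$. Suppose that it has a zero of order $k/2$
at $0$, where $k=2m+1$ is odd. This means that, for some
$(\beta_1,\beta_2)\ne(0,0)$,
\begin{equation}\label{order}
r^{-k/2}\varphi_0(re^{i\theta})\to
\frac{e^{i\theta/2}}{\sqrt\pi}
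\Big(\beta_1\cos\frac{k\theta}2+\beta_2\sin\frac{k\theta}2\Big)
\qquad\text{as }r\to0 ,
\end{equation}
uniformly in $\theta$. (Every eigenfunction has such an order
\cite{FFT}.) Put
$\alpha_0=\frac2k\operatorname{arccot}(-\beta_2/\beta_1)$ if
$\beta_1\neq0$, and $\alpha_0=0$ otherwise. The ratio $\beta_2/\beta_1$
is real, as we recall below, and the limit in \eqref{order} vanishes at
$\theta=\alpha_0$.

Let $\R^2_+$ be the upper half-plane, and let $\mathcal D$ be the
completion of $C_c^\infty\big(\overline{\R^2_+}\setminus[1,\infty)\big)$
in the norm $\|\nabla\eta\|_{L^2(\R^2_+)}$. Define
\[
\mathfrak m_k=\min_{\eta\in\mathcal D}
\Big(\frac12\int_{\R^2_+}|\nabla\eta|^2-L(\eta)\Big),
\qquad
L(\eta)=\frac k2\int_0^1x^{\frac k2-1}\eta(x,0)\,dx ,
\]
and
\[
b_m=\frac1{4^m}\binom{2m}m
=\frac1{m!}\cdot\frac12\cdot\frac32\cdots\Big(m-\frac12\Big).
\]

\begin{theorem}\label{main}
As $a=|a|e^{i\alpha}\to0$, uniformly in $\alpha$,
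\begin{equation}\label{expansion}
\lambda_0-\lambda_a=C_0|a|^k\cos\big(k(\alpha-\alpha_0)\big)+O(|a|^{k+1}),
\qquad C_0=\frac k2\,b_m^2\big(|\beta_1|^2+|\beta_2|^2\big).
\end{equation}
Moreover $\mathfrak m_k=-\frac{k\pi}8b_m^2$, so that
$C_0=-\frac4\pi(|\beta_1|^2+|\beta_2|^2)\,\mathfrak m_k$.
\end{theorem}

This contains the main theorem of Abatangelo and Felli
\cite[Theorem 1.2]{AF2}. There $\Omega$ is simply connected, $\alpha$ is
fixed, the remainder is $o(|a|^k)$, and $C_0$ is given in terms of
$\mathfrak m_k$.

\subsection*{Previous results and proofs}
Bonnaillie-No\"el, Noris, Nys and Terracini \cite{BNNT} proved that
$\lambda_a$ is smooth near $0$, and related its rate of convergence to
$k$. L\'ena \cite{Lena} proved that it is analytic.

Abatangelo and Felli \cite{AF1} found the sharp asymptotics along the
nodal directions. They used an Almgren monotonicity formula, two-sided
min--max estimates and a blow-up analysis of the perturbed
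eigenfunctions. Their proof for all directions \cite{AF2} uses that
result, the smoothness of $\lambda_a$, a further blow-up analysis, the
symmetries of the limit profiles, and a classification of the
polynomials with those symmetries. Abatangelo, Felli and L\'ena
\cite[Theorem 2.3]{AFL} then computed the constant. Thus, for simply
connected $\Omega$, the statement of Theorem \ref{main} follows from
\cite{AF2,AFL,BNNT}.

The simplest alternative approach that I know is due to Felli, Noris,
Ognibene and Siclari \cite{FNOS}; see also \cite{AF3}. It allows many
poles. It replaces the monotonicity formula by an auxiliary minimization
problem on a cracked domain, followed by a blow-up analysis of the
minimizers. For each direction, it gives the coefficient of $|a|^k$
implicitly, through a limit minimization problem. For $k=1$ the theorem
is a first variation formula, whose analogue on the sphere was proved by
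Taubes and Wu \cite{TW}.

\subsection*{What is new}
The main contribution is the proof. After a change of gauge, $\varphi_0$
becomes a two-valued solution $u$ of $(\Delta+\lambda_0)u=0$, branched at
$0$. Consider the Taylor polynomial for $u(z)$ about the point $z-a$:
\begin{equation}\label{T}
T(z)=\sum_{j=0}^m\frac1{j!}\,(D^ju)(z-a),\qquad D=a\cdot\nabla .
\end{equation}
It solves the same equation exactly, but it is branched at $a$. It has
finite energy, because $u$ vanishes to order $m+\frac12$. Away from the
pole it differs from $u$ by $O(|a|^{m+1})$. Gluing $T$ to $u$ therefore
gives a test function whose Rayleigh quotient is $\lambda_a$ up to
$O(|a|^{2m+2})=O(|a|^{k+1})$, and Green's formula evaluates this
quotient.

Section \ref{proof} proves \eqref{expansion} in this way. It needs no
monotonicity formula, no blow-up analysis as $a\to0$, no auxiliary
boundary value problem, no differentiability of $\lambda_a$ and no
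symmetry argument. Apart from calculus, it uses only interior elliptic
estimates, the min--max principle and the spectral theorem. Section
\ref{constant} computes $\mathfrak m_k$, which is needed only to write
$C_0$ as in \cite{AF2}. Section \ref{general} records a by-product for
arbitrary circulation.

The tools surrounding \eqref{T} are known. The change of gauge is from
\cite{HHOO}, and moving the pole by a diffeomorphism is from
\cite{BNNT,Lena}. Step 2 is the classical Kato--Temple argument
\cite{Kato}; approximate eigenfunctions of a different kind are used in
\cite{FNOS}. Derivatives of two-valued eigenfunctions along Killing
fields are used in \cite{TW,CH}, to study multiplicities and relations
between leading coefficients. No theorem from these papers is assumed.

\section{Proof of the expansion}\label{proof}

\subsection*{Step 0. Removing the magnetic potential}
A function \emph{branched at $a$} is a function of the polar coordinates
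$(|z-a|,\theta_a)$ that changes sign when $\theta_a$ increases by $2\pi$.
The product of two such functions is single-valued, so inner products and
Green's formula have their usual meaning. We have
\[
(i\nabla+A_a)(e^{i\theta_a/2}g)=ie^{i\theta_a/2}\nabla g .
\]
So we may regard $H_a$ as $-\Delta$ acting on functions branched at $a$.
Its form domain $V_a$ is the $H^1$-closure of the smooth branched
functions with compact support in $\Omega\setminus\{a\}$.

On $\{|z|>|a|\}$ we identify functions branched at $0$ with functions
branched at $a$, by setting
$\theta_a=\theta_0+\operatorname{Arg}(1-a/z)$. If $g$ is branched at $0$,
its translate $g(z-a)$ is branched at $a$. For $|z|>|a|$, the translate
is the value obtained by following $g$ along the segment from $z$ to
$z-a$, so Taylor's formula applies to it.

Let $u=e^{-i\theta_0/2}\varphi_0$. Then $\bar u$ is also an eigenfunction,
and $\lambda_0$ is simple. After multiplying $\varphi_0$ by a unimodular
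constant, which changes neither $\alpha_0$ nor $|\beta_j|$, we may
therefore assume that $u,\beta_1,\beta_2$ are real. Put
\[
\psi=\Im(\gamma z^{k/2}),\qquad \gamma=(\beta_2+i\beta_1)/\sqrt\pi .
\]
By \eqref{order}, the functions
$u_\varepsilon(z)=\varepsilon^{-k/2}u(\varepsilon z)$ tend to $\psi$
locally uniformly away from $0$. They solve
$(\Delta+\varepsilon^2\lambda_0)u_\varepsilon=0$, so by interior
estimates all their derivatives converge too. Hence, for every $j\geq0$,
\begin{equation}\label{local}
\nabla^ju=\nabla^j\psi+o(r^{k/2-j})=O(r^{k/2-j})
\qquad\text{as }r=|z|\to0 .
\end{equation}
Since $\psi$ vanishes on the ray $\theta_0=\alpha_0$, we have
$\gamma^2=|\gamma|^2e^{-ik\alpha_0}$. Thus \eqref{expansion} is
equivalent to
\begin{equation}\label{goal}
\lambda_a-\lambda_0=-\frac{k\pi}2\,b_m^2\Re(\gamma^2a^k)+O(|a|^{k+1}).
\end{equation}

\subsection*{Step 1. The test function}
Write $B_r=\{|z|<r\}$. Fix $\rho>0$ with
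$\overline{B_{3\rho}}\subset\Omega$, and fix a real
$\chi\in C_c^\infty(B_{2\rho})$ equal to $1$ near $\overline{B_\rho}$. Let
$N=\{\rho\le|z|\le2\rho\}$. For $|a|<\rho/2$, with $T$ as in \eqref{T},
set
\[
v=\chi T+(1-\chi)u .
\]
This function is branched at $a$. Since $j\le m$ in \eqref{T}, estimate
\eqref{local} gives
\begin{equation}\label{energy}
T=O(|z-a|^{1/2}),\qquad \nabla T=O(|z-a|^{-1/2}).
\end{equation}
Cutting off $\chi T$ in a disc of radius $\varepsilon$ about $a$ changes
it by $O(\varepsilon^{1/2})$ in $H^1$, so $\chi T\in V_a$. Also
$(1-\chi)u\in V_a$, as $u\in V_0$ and $1-\chi$ vanishes on $B_\rho$. Hence
$v\in V_a$.

We have $v=u(\cdot-a)+O(|a|)$ uniformly on $B_\rho$, $v=u+O(|a|)$ on $N$,
and $v=u$ elsewhere. As $u$ is bounded on $B_{3\rho}$, the $L^2$ norm of
$v$ satisfies
\begin{equation}\label{norm}
\|v\|^2=1+O(|a|).
\end{equation}

The function $u$ is smooth near the fixed annulus $N$. Expanding each
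term of \eqref{T} about $z$ gives
$T=\sum_{n=0}^kc_nD^nu+O(|a|^{k+1})$ in $C^2(N)$, where
\[
\sum_{n\ge0}c_nt^n=e^{-t}\sum_{j=0}^m\frac{t^j}{j!}
=1-\frac1{m!}\int_0^ts^me^{-s}\,ds .
\]
(To check the last equality, differentiate.) So $c_0=1$, $c_n=0$ for
$1\le n\le m$, and
\begin{equation}\label{R}
R:=T-u=\sum_{n=m+1}^kc_nD^nu+O(|a|^{k+1})\quad\text{in }C^2(N),
\qquad c_k=\frac{(-1)^{m+1}}{k\,(m!)^2}.
\end{equation}
In particular $R=O(|a|^{m+1})$ in $C^2(N)$.

Derivatives and translations commute with $\Delta$, so
$(\Delta+\lambda_0)T=0$ away from $a$. Therefore
$-(\Delta+\lambda_0)v=f$ in $\Omega\setminus\{a\}$, where
\[
f=-(\Delta+\lambda_0)(\chi R)\ \text{ on }N,\qquad f=0\ \text{ elsewhere}.
\]
Test functions supported in $\Omega\setminus\{a\}$ are dense in $V_a$.
Hence $v$ lies in the domain of $H_a$, and
\begin{equation}\label{residual}
(H_a-\lambda_0)v=f,\qquad \|f\|=O(|a|^{m+1}).
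\end{equation}

\subsection*{Step 2. The error is quadratic}
For small $a$, the map $\Phi(z)=z+\chi(z)a$ is a diffeomorphism of the
plane that preserves $\Omega$ and sends $0$ to $a$. Its Jacobian matrix
is $I+O(|a|)$. Composition with $\Phi$, lifted to polar coordinates, maps
$V_a$ bijectively onto $V_0$ and changes every Rayleigh quotient by a
factor $1+O(|a|)$. By the min--max principle,
$\lambda_j^a\to\lambda_j^0$ for each $j$. Since $\lambda_0$ is simple,
there is $\delta>0$ such that $|\lambda_j^a-\lambda_0|\ge\delta$ for all
$j\ne n_0$ and all small $a$.

Let $v^\perp$ be the component of $v$ orthogonal to the eigenfunction for
$\lambda_a$. Expanding \eqref{residual} in eigenfunctions of $H_a$ gives
\[
\|v^\perp\|\le\|f\|/\delta,\qquad
(\lambda_a-\lambda_0)\big(\|v\|^2-\|v^\perp\|^2\big)
=\langle f,v-v^\perp\rangle .
\]
On $N$, which contains the support of $f$, we have $v=u+\chi R$. Each of
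$f$, $\chi R$ and $v^\perp$ is $O(|a|^{m+1})$ in $L^2(N)$, and
$2m+2=k+1$. Using \eqref{norm}, we obtain
\begin{equation}\label{temple}
(\lambda_a-\lambda_0)\big(1+O(|a|)\big)=\int_Nfu+O(|a|^{k+1}).
\end{equation}

\subsection*{Step 3. Green's formula}
Put
\[
W_r(g)=\int_{|z|=r}(u\,\partial_rg-g\,\partial_ru)\,ds .
\]
Green's formula on $N$ and \eqref{R} give
\begin{equation}\label{green}
\int_Nfu=W_\rho(R)=\sum_{n=m+1}^kc_nW_\rho(D^nu)+O(|a|^{k+1}).
\end{equation}
Both $u$ and $D^nu$ solve $(\Delta+\lambda_0)g=0$ away from $0$. By
Green's formula again, $W_r(D^nu)$ does not depend on $r\in(0,\rho]$. We
compute it by letting $r\to0$, with $a$ fixed.

By \eqref{local}, $W_r(D^nu)=O(r^{k-n})$. So the terms with $n<k$ vanish,
and for $n=k$ we may replace $u$ by $\psi$. On holomorphic functions $D$
acts as $a\,d/dz$, so
\[
D^k\psi=\mu\Im(\gamma a^kz^{-k/2}),\qquad
\mu=\frac k2\Big(\frac k2-1\Big)\cdots\Big(1-\frac k2\Big)
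=(-1)^m\,\frac k2\,(m!\,b_m)^2 .
\]
The functions $\psi$ and $D^k\psi$ are homogeneous of degrees $k/2$ and
$-k/2$. Hence
\[
W_\rho(D^ku)=-k\mu\int_0^{2\pi}\Im(\gamma e^{ik\theta/2})
\Im(\gamma a^ke^{-ik\theta/2})\,d\theta=k\pi\mu\Re(\gamma^2a^k).
\]
Finally $c_k\,k\pi\mu=-\frac{k\pi}2b_m^2$. So \eqref{temple} and
\eqref{green} give \eqref{goal}, and \eqref{expansion} is proved. \qed

\section{The value of $\mathfrak m_k$}\label{constant}

Formula \eqref{T}, applied to $z^{k/2}$ with $a=1$, also gives the
minimizer for $\mathfrak m_k$. For $z=x+iy$ with $y\geq0$, taking
arguments in $[0,\pi]$, let
\[
F(z)=\sum_{j=0}^m\binom{k/2}{j}(z-1)^{k/2-j},\qquad
w=\Im\big(F-z^{k/2}\big).
\]
Taylor's formula with integral remainder gives
\begin{equation}\label{w}
w(z)=-\frac k2\,b_m\Im\int_0^1t^m(z-t)^{-1/2}\,dt .
\end{equation}

The function $w$ is harmonic, is continuous up to the real axis, and
vanishes on $[1,\infty)$. Its gradient has at worst inverse square root
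singularities at $0$ and $1$. By \eqref{w}, $w=O(|z|^{-1/2})$ and
$\nabla w=O(|z|^{-3/2})$ at infinity. So $w$ has finite energy. The
truncations $\operatorname{sgn}(w)(|w|-\varepsilon)_+$ have compact
support disjoint from $[1,\infty)$, and they tend to $w$ in energy. Hence
$w\in\mathcal D$.

On $(-\infty,1)$ the function $F$ is purely imaginary, so
$\partial_y\Im F=\Re F'=0$ there. Thus $-\partial_yw$ equals
$\frac k2x^{k/2-1}$ on $(0,1)$ and $0$ on $(-\infty,0)$. By Green's
formula and density, $\int\nabla w\cdot\nabla\eta=L(\eta)$ for all
$\eta\in\mathcal D$. So $w$ is the minimizer, and
$\mathfrak m_k=-\frac12L(w)$.

For $0<x<1$, \eqref{w} reads
$w(x)=\frac k2b_m\int_x^1t^m(t-x)^{-1/2}dt$. The beta integral gives
$\int_0^tx^{m-1/2}(t-x)^{-1/2}dx=\pi b_mt^m$. By Fubini's theorem,
\[
\mathfrak m_k=-\frac12\Big(\frac k2\Big)^2\pi b_m^2\int_0^1t^{2m}\,dt
=-\frac{k\pi}8\,b_m^2 .
\]
This completes the proof of Theorem \ref{main}. \qed

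\section{A by-product: arbitrary circulation}\label{general}

Now let $A_a=\kappa\nabla\theta_a$ with $0<\kappa<1$. Again let
$\lambda_0$ be simple, with normalized eigenfunction $\varphi_0$.
Separation of variables writes $u=e^{-i\kappa\theta_0}\varphi_0$ near $0$
as a series in the functions
$J_{|n-\kappa|}(\sqrt{\lambda_0}\,r)e^{i(n-\kappa)\theta_0}$, $n\in\Z$
(compare \cite[Section 2]{AFNN}). Let $m$ be the integer part of the
vanishing order $\nu$ of $u$, and put
\[
p=m+1-\kappa,\qquad q=m+\kappa,\qquad k=p+q=2m+1 .
\]
Then, for some $(\gamma_+,\gamma_-)\neq(0,0)$,
\[
u=\psi+O(r^{m+1}),\qquad \psi=\gamma_+z^p+\gamma_-\bar z^{\,q}.
\]

\begin{theorem}\label{any}
Let $P=p(p-1)\cdots(p-m)$ and $Q=q(q-1)\cdots(q-m)$. As $a\to0$,
\[
\lambda_a-\lambda_0=\frac{8\pi PQ}{k\,(m!)^2}
\Re\big(\gamma_+\overline{\gamma_-}\,a^k\big)+O(|a|^{k+1}).
\]
\end{theorem}

For $\kappa\ne\frac12$, Abatangelo, Felli, Noris and Nys
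\cite[Theorem 1.1]{AFNN} proved the bound
$\lambda_a-\lambda_0=O(|a|^{1+\lfloor2\nu\rfloor})$; see \cite{FNS} for
several poles. Theorem \ref{any} contains this bound: its exponent is $k$
if $\nu=\min(p,q)$, while if $\nu=\max(p,q)$ it is $k+1$ and
$\gamma_+\gamma_-=0$. To my knowledge, the explicit coefficient is new
for $\kappa\neq\frac12$.

\begin{proof}
Branched functions now gain the factor $e^{-2\pi i\kappa}$ in one turn.
Let $\sigma=\min(\kappa,1-\kappa)>0$. Rescaled interior estimates for
$\Delta u=\Delta(u-\psi)=-\lambda_0u$ give, in place of \eqref{local},
\[
\nabla^ju=O(r^{m+\sigma-j}),\qquad \nabla^j(u-\psi)=O(r^{m+1-j}).
\]
So \eqref{energy} holds with exponents $\sigma$ and $\sigma-1$, which
still gives $v\in V_a$. The rest of Steps 1 and 2, and \eqref{green}, are
unchanged, except that we write $\bar u$ for $u$ in $\int_Nfu$ and in the
definition of $W_r$.

For $n<k$ we have $W_r(D^nu)=O(r^{2m+2\sigma-n})\to0$. For $n=k$,
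replacing $u$ by $\psi$ makes an error $O(r^\sigma)\to0$. We have
\[
\bar\psi=\overline{\gamma_+}\,\bar z^{\,p}+\overline{\gamma_-}\,z^q,
\qquad
D^k\psi=(-1)^mPQ\Big(\frac{\gamma_+a^k}{q}\,z^{-q}
+\frac{\gamma_-\bar a^k}{p}\,\bar z^{\,-p}\Big).
\]
The products $\bar z^{\,p}z^{-q}$ and $z^q\bar z^{\,-p}$ have mean zero on
circles. The other two products give
\[
W_\rho(D^ku)=-8\pi(-1)^mPQ\Re\big(\gamma_+\overline{\gamma_-}\,a^k\big).
\]
Multiplying by $c_k$ and using \eqref{temple} and \eqref{green} proves
the theorem.
\end{proof}

\end{document}
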